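\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\def\E{\mathbb{E}}
\def\Prob{\mathbb{P}}
\def\cP{\mathcal{P}}
\def\cN{\mathcal{N}}
\def\den{\mathrm{den}}
\def\le{\leqslant}
\def\ge{\geqslant}

\title{On the quantitative form of Fish's problem\\ on difference sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center} Annotation. \end{center}

{\it\small
Goswami and Liu, answering a question of Fish, showed by a compactness argument that for a set $E\subseteq\Z^2$ of density $\delta$ the products $xy$, $(x,y)\in E-E$, cover a subgroup $K\Z$ with $K=K(\delta)$. We prove that $K\le\exp(O(\delta^{-2}))$. For every $K$ we also find, up to absolute constants, how far the best correlation of a set along the hyperbola $xy=K$ can fall below $\delta^2$. The answer is given by a single prime. For products of three or more coordinates we determine $\log K$ up to a factor $\log^2(1/\delta)$.
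}

\section{Introduction}

Polynomial equations whose variables run over arbitrary large subsets of a prime field have been studied at least since the work of S\'ark\"ozy \cite{Sarkozy}. Over $\Z$ or $\Z_q=\Z/q\Z$ one has to allow for congruence obstructions, and the main question is how large they can be. Fish \cite{Fish} proved that $(A-A)(B-B)$ contains a subgroup of bounded index whenever $A,B\subseteq\Z$ have positive density. He asked whether $A\times B$ can be replaced by an arbitrary dense subset of $\Z^2$, that is, whether the same is true of the set
\[
\Pi(E):=\{x_1\cdots x_d ~:~ (x_1,\dots,x_d)\in E-E\},\qquad E\subseteq\Z^d,
\]
for $d=2$. Shkredov \cite{Shkredov} obtained the index $\exp(O(\beta^{-4}))$ for sets $A,B\subseteq\Z_q$ of density at least $\beta$. For general subsets of $\Z_q^2$ he treated squarefree $q$, with a bound depending on the number of prime factors of $q$. The qualitative question was recently settled by Goswami and Liu \cite{GL}. Below $d^*$ is the upper Banach density.

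\begin{theorem}[Goswami--Liu]\label{t:GL}
For every $\delta>0$ there is $K\ge1$ such that $K\Z\subseteq\Pi(E)$ for all $E\subseteq\Z^2$ with $d^*(E)\ge\delta$.
\end{theorem}

Their proof uses the classification of invariant measures on the dual of $\mathbb{Q}^2$ due to Bj\"orklund and Fish \cite{BF}. Skinner \cite{Skinner} found a shorter proof and extended it to many other forms. Both arguments rest on compactness and supply no bound for $K$. Quantitative results for some forms in more variables, such as $xy-z^2$, were obtained by Bulinski and Fish \cite{BuF}. They use polynomial orbits, which the hyperbola does not contain.

Let $K_d(\delta)$ be the least $K\ge1$ such that $K\Z\subseteq\Pi(E)$ for all $E\subseteq\Z^d$ with $d^*(E)\ge\delta$.

\begin{theorem}\label{t:main}
For all sufficiently small $\delta>0$ one has
\begin{equation}\label{f:K2}
\delta^{-1}\log(1/\delta)\ll\log K_2(\delta)\ll\delta^{-2},
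\end{equation}
and for each fixed $d\ge3$
\begin{equation}\label{f:Kd}
\delta^{-1}\ll\log K_d(\delta)\ll\delta^{-1}\log^2(1/\delta).
\end{equation}
Moreover, for any $d\ge2$ there is a single set $E\subseteq\Z^d$ with $d^*(E)\ge\delta$ such that $K\Z\subseteq\Pi(E)$, $K\ge1$, implies $\log K\ge(1+o(1))\delta^{-1}$.
\end{theorem}

Thus the exponential dependence is necessary even if $K$ may depend on $E$. We do not close the gap in \eqref{f:K2}. As explained in Section \ref{sec:concl}, lowering the exponent $2$ would break the $p^{3/4}$ barrier for small points on modular hyperbolas for almost all primes.

If one asks for a popular difference, then the problem can be solved completely. Put
\[
\lambda(K)=\max_p\frac{1}{(v_p(K)+1)\sqrt p},
\]
where $p$ runs over all primes, including those not dividing $K$.

\begin{theorem}\label{t:local}
There are absolute constants $c,C>0$ such that the following holds for every positive integer $K$.

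$1)$ For any $E\subseteq\Z^2$ with $d^*(E)=\delta$ there are integers $a,b$ with $ab=K$ and
\[
d^*\big(E\cap(E+(a,b))\big)\ge\delta^2-C\lambda(K)\,\delta .
\]

$2)$ There is a periodic set $E\subseteq\Z^2$ such that for all integers $a,b$ with $ab=K$
\[
d^*\big(E\cap(E+(a,b))\big)\le d^*(E)^2-c\lambda(K).
\]

In particular, for small $\varepsilon$ the least $K$ that guarantees, for every $E$, a correlation at least $d^*(E)^2-\varepsilon$ satisfies $\log K\asymp\varepsilon^{-2}$.
\end{theorem}

The number $1/((v_p(K)+1)\sqrt p)$ is the size of the obstruction coming from Kloosterman sums at $p$. So Theorem \ref{t:local} is a local--global principle: up to a constant, the integer hyperbola behaves as well as its worst prime allows.

Lifting a subset of $\Z_q^2$ periodically to $\Z^2$, we get the following.

\begin{corollary}\label{c:Zq}
For any $q\ge1$ and $\delta\in(0,1]$ there is a divisor $q_0\le\exp(C\delta^{-2})$ of $q$ such that every $\mathcal A\subseteq\Z_q^2$ with $|\mathcal A|\ge\delta q^2$ satisfies
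\[
q_0\cdot\Z_q\subseteq\{(a_1-b_1)(a_2-b_2) ~:~ (a_1,a_2),(b_1,b_2)\in\mathcal A\}.
\]
\end{corollary}

For $\mathcal A=A\times B$ this gives Shkredov's bound $\exp(O(\beta^{-4}))$, now with a divisor independent of the sets. The map $(x,y)\mapsto(x+y,x-y)$ halves the density, so the same upper bounds hold for the form $x^2-y^2$. This makes effective the solution in \cite{GL} of Fish's other problem and of a conjecture of Davies \cite{Davies}.

As in \cite{GL}, we look for a measure on the hyperbola whose Fourier transform is almost nonnegative. We construct it explicitly and estimate it by a circle method on the divisors of $K$. Averaging over a chain of moduli is familiar from the theory of van der Corput sets \cite{KMF,Sl}. The fourth moment in Step 2 of Section \ref{sec:proof} is a finitary relative of the differencing argument in \cite[Appendix A]{Skinner}. The use of the large sieve to count exceptional characters goes back to Linnik.

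The main difficulty is that a frequency could be close to different rationals at different scales of the chain, each causing a new loss. Lemma \ref{l:global} rules this out. A second difficulty is that the primes used for averaging may themselves occur in the denominators. For this reason we use two independent families of them.

We write $e(x)=e^{2\pi ix}$ and $e_q(x)=e(x/q)$. By $\|x\|$ we denote the distance from $x$ to $\Z$, and by $\den(\rho)$ the reduced denominator of a rational $\rho$. The letter $p$ stands for a prime, $v_p$ is the $p$-adic valuation, and $v_p(0)=+\infty$. The inverse of a residue $u$ is $\bar u$. Implied constants may depend on $d$ only.

\section{On the van der Corput constant of the hyperbola}\label{sec:vdc}

For a finitely supported measure $\mu$ on $\Z^d$ let $\widehat\mu(\alpha)=\sum_x\mu(x)e(\alpha\cdot x)$. Define
\[
\gamma_d(K)=\min_\mu\,\max_{\alpha\in\R^d}\big(-\mathrm{Re}\,\widehat\mu(\alpha)\big)\ge0,
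\]
where $\mu$ runs over the probability measures on $\{x\in\Z^d: x_1\cdots x_d=K\}$. The next lemma is the usual ratio bound together with the stretching argument of \cite{GL}.

\begin{lemma}\label{l:ratio}
Let $K\ge1$ and $n\neq0$ be integers. Then $\gamma_d(nK)\le\gamma_d(K)$. If $E\subseteq\Z^d$ and $d^*(E)=\delta$, then there is $x\in\Z^d$ with $x_1\cdots x_d=K$ and
\[
d^*(E\cap(E+x))\ge\delta^2-\gamma_d(K)\delta .
\]
The same holds with $nK$ in place of $K$. In particular, $K\Z\subseteq\Pi(E)$ if $\delta>\gamma_d(K)$.
\end{lemma}

\begin{proof}
The first claim follows by pushing $\mu$ forward under $x_1\mapsto nx_1$. Let $\mu$ be optimal for $K$. Take a cube of side $X$ in which $E$ has density $\delta_X$, identify it with $\Z_X^d$, and let $f$ be the indicator of $E$ there. With the normalized Fourier transform,
\begin{equation}\label{f:ratio}
\sum_x\mu(x)\,\E_z f(z)f(z-x)=\sum_\xi|\widehat f(\xi)|^2\,\mathrm{Re}\,\widehat\mu(\xi/X)\ge\delta_X^2-\gamma_d(K)\delta_X .
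\end{equation}
The pairs that wrap around the cube contribute $O(K/X)$. Let $X\to\infty$ with $\delta_X\to\delta$, and use that the support of $\mu$ is finite. The argument for $nK$ is identical.
\end{proof}

Our main estimate is the following.

\begin{theorem}\label{t:gamma}
Let $d\ge2$ and let $J$ be a sufficiently large integer. Then there is a positive integer $K_0$ with $\gamma_d(K_0)\ll1/J$ and the following property.

$1)$ If $d=2$, then $v_p(K_0)\le C_1J/\sqrt p$ for all $p$, where $C_1$ is an absolute constant.

$2)$ If $d\ge3$, then $\log K_0\ll J\log^2J$.
\end{theorem}

Let us derive the upper bounds from it. In case $1)$ only primes $p\le C_1^2J^2$ divide $K_0$, so
\[
\log K_0\ll J\sum_{p\le C_1^2J^2}p^{-1/2}\log p\ll J^2 .
\]
Taking $J$ to be a large multiple of $1/\delta$ and using Lemma \ref{l:ratio}, we obtain the upper bounds in \eqref{f:K2} and \eqref{f:Kd}. Corollary \ref{c:Zq} follows with $q_0=\gcd(K_2(\delta),q)$.

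Next, let $\lambda=\lambda(K)$ be small and put $J=\lfloor1/(2C_1\lambda)\rfloor$. If $p\mid K_0$, then $1\le v_p(K_0)\le1/(2\lambda\sqrt p)$, and hence
\[
v_p(K)\ge\frac1{\lambda\sqrt p}-1\ge\frac1{2\lambda\sqrt p}\ge v_p(K_0).
\]
Thus $K_0\mid K$, and Lemma \ref{l:ratio} gives
\begin{equation}\label{f:gamma_up}
\gamma_2(K)\ll\lambda(K).
\end{equation}
If $\lambda$ is not small, then \eqref{f:gamma_up} is trivial. This proves part $1)$ of Theorem \ref{t:local}.

\section{On some exponential sums}\label{sec:sums}

In this section and the next one $J$ is large and
\[
M=J^5,\quad R=J^{11},\quad Q=J^{27},\quad W=J^{40},\quad N=Q^{2d},
\]
\[
\Delta=R/W^2=J^{-69},\qquad k=\lceil\log_2J\rceil+2 .
\]
Put $y_1=J^{1/8}$ and $y_2=J^{1/4}$. For $g\in\{1,2\}$ let $\cP_g$ be the set of primes in $(y_g,y_g^2]$. These two sets are disjoint. Let $\cN_g(X)$ be the set of positive integers up to $X$ with all prime factors in $\cP_g$. For a Dirichlet character $\chi$ put
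\[
\psi_g(\chi)=\E_{n\in\cN_g(N)}\,\chi(n).
\]

\begin{lemma}\label{l:N}
For $X\in\{M,W,N\}$ one has $|\cN_g(X)|\gg X/\log J$. If $q\le Q^d$ has no prime factors in $\cP_g$, then $\sum_{\chi\bmod q}|\psi_g(\chi)|^2\ll1$.
\end{lemma}

\begin{proof}
Let $y=y_g$. Then $X=y^w$ with a fixed $w\ge20$. Choose an integer $l$ with $1<w/l<2$ and a small fixed $\varepsilon>0$. Take any primes $p_1,\dots,p_{l-1}$ in $[y^{w/l-\varepsilon},y^{w/l+\varepsilon}]$. Then $X'=X/(p_1\cdots p_{l-1})$ lies in $(2y,y^2]$, and there are $\gg X'/\log J$ primes $p_l\in(X'/2,X']$. The sum of $1/p$ over the chosen interval is $\gg1$, and each product arises at most $l!$ times. This gives the first claim.

By Selberg's sieve, for $(a,q)=1$ and $N\ge qy^2$ there are $O(N/(\varphi(q)\log y))$ integers $n\le N$, $n\equiv a\pmod q$, with no prime factors up to $y$. Hence a random element of $\cN_g(N)$ is coprime to $q$ and lies in any given class with probability $O(1/\varphi(q))$. Now apply Parseval's identity.
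\end{proof}

For $d\ge3$ we call a prime \emph{exceptional} if it divides the conductor of a primitive character $\chi$ of conductor at most $Q^d$ with $|\psi_g(\chi)|>1/2$ for some $g$. All other primes are \emph{ordinary}. For $d=2$ all primes are ordinary.

The large sieve \cite[Chapter 7]{IK} states that
\[
\sum_{q\le Y}\ \sum_{\chi\bmod q\ \mathrm{primitive}}\Big|\sum_{n\le X}a_n\chi(n)\Big|^2\le(X+Y^2)\sum_n|a_n|^2 .
\]
Since $N=Q^{2d}$, it shows that there are $O(N/|\cN_g(N)|)=O(\log J)$ such characters. Therefore
\begin{equation}\label{f:exc}
\sum_{p\ \mathrm{exceptional}}\log p\ll\log^2J .
\end{equation}
Define
\[
\kappa_p=\begin{cases}\sqrt p,& d=2,\\ p,& d\ge3,\ p\text{ ordinary},\\ 1,& d\ge3,\ p\text{ exceptional},\end{cases}
\qquad\omega_p(l)=\min\{\kappa_p^{-1},\,p^{-l/6}\}.
\]
The function $\omega_p$ is nonincreasing. Since $\kappa_p\le p$, we have
\begin{equation}\label{f:omega}
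\sum_{l\ge1}\omega_p(l)\ll\kappa_p^{-1}.
\end{equation}
From now on the index $i$ is taken modulo $d$.

\begin{lemma}\label{l:complete}
Let $q\le Q^d$ have no prime factors in $\cP_g$, and let $\gcd(a_1,\dots,a_d,q)=1$. Let $n_1,\dots,n_d$ be independent, each a product of $k$ independent uniform elements of $\cN_g(N)$. Then for every prime $p$ with $l=v_p(q)\ge1$
\[
\Big|\E\,e_q\Big(\sum_{i=1}^da_in_i\bar n_{i-1}\Big)\Big|\ll\omega_p(l)+\frac1J .
\]
\end{lemma}

\begin{proof}
Expand the function $f(u)=e_q(\sum_ia_iu_i\bar u_{i-1})$ on $(\Z_q^*)^d$ in characters $\chi=(\chi_1,\dots,\chi_d)$, with normalized coefficients $\widehat f(\chi)$. By Lemma \ref{l:N}, the average in question is at most
\begin{equation}\label{f:expand}
\sum_\chi|\widehat f(\chi)|\prod_i|\psi_g(\chi_i)|^k\ll\max_\chi|\widehat f(\chi)|\prod_i|\psi_g(\chi_i)|^{k-2}.
\end{equation}
By the Chinese remainder theorem, $\widehat f(\chi)$ is a product of local factors of modulus at most one. Consider the factor at $p$. Choose $i$ with $p\nmid a_i$ and average over $u_i$ first. This gives an average of the form
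\[
S=\E_{u\in\Z_{p^l}^*}\,\chi'(u)\,e_{p^l}(au+b\bar u),\qquad p\nmid a,
\]
where $\chi'$ is a character modulo $p^l$.

Suppose that $l\ge2$ and put $m=\lfloor l/2\rfloor$. We have $\chi'(1+p^{l-m}z)=e_{p^m}(cz)$ for some integer $c$. Replace $u$ by $u(1+p^{l-m}z)$ and average over $z$. This shows that $|S|$ is at most the proportion of units $u$ with
\[
au^2+cu-b\equiv0\pmod{p^m}.
\]
If $u_0$ is one root, then any root satisfies $(u-u_0)(a(u+u_0)+c)\equiv0\pmod{p^m}$. So the roots lie in at most two classes modulo $p^{\lceil m/2\rceil}$. Since $\lceil m/2\rceil\ge\max\{1,l/6\}$, we get $|S|\ll\omega_p(l)$.

Suppose that $l=1$. The bounds for Gauss sums and for twisted Kloosterman sums \cite{Weil} give $|S|\le2\sqrt p/(p-1)$. This suffices if $d=2$ or if $p$ is exceptional.

Finally, let $l=1$, $d\ge3$, and let $p$ be ordinary. If $p$ divides the conductor of some $\chi_i$, then $|\psi_g(\chi_i)|^{k-2}\le2^{2-k}\le1/J$, and we are done by \eqref{f:expand}. Otherwise the local factor is the average of $e_p(\sum_ia_i't_i)$ over $t_i\in\F_p^*$ with $t_1\cdots t_d=1$, where not all $a_i'$ vanish. If some $a_i'$ vanishes, then the other $d-1$ variables are independent and the average is at most $1/(p-1)$ in modulus. If none vanishes, then Deligne's bound $dp^{(d-1)/2}$ for hyper-Kloosterman sums \cite{Deligne} shows that it is $O(1/p)$.
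\end{proof}

Define the major arcs
\[
\mathfrak M=\{\theta\in\R ~:~ \|q\theta\|\le\Delta\text{ for some }1\le q\le R\}.
\]

\begin{lemma}\label{l:bilinear}
If $\theta\notin\mathfrak M$, then $|\E_{w,w'\in\cN_g(W)}\,e(\theta ww')|\ll J^{-5}$.
\end{lemma}

\begin{proof}
By Dirichlet's theorem there is a reduced fraction $a/q$ with $q\le1/\Delta$ and $|q\theta-a|\le\Delta$. By assumption $q>R$. Vinogradov's bilinear estimate \cite[Chapter 13]{IK} says that for coefficients bounded by one the sum of $e(\theta ww')$ over $w,w'\le W$ is
\[
\ll W^2\Big(\frac1q+\frac1W+\frac q{W^2}\Big)^{1/2}\log 2q\ll W^2R^{-1/2}\log J .
\]
Divide by $|\cN_g(W)|^2$ and use Lemma \ref{l:N}.
\end{proof}

Put $V=J^2$ if $d=2$, and $V=J\log^2J$ if $d\ge3$. Every ordinary prime $p>V$ has $\kappa_p>J$. Let $C_0=C_0(d)\ge1$ be a constant, to be fixed in the next section, and put
\[
U=e^{C_0V},\qquad D=20dC_0+4 .
\]
Let $\cP_*$ be the set of ordinary primes in $(2V,DV]$.

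The next lemma says that, after multiplication by a random product of these primes, one rational number accounts for all visits of the multiples of $\alpha$ to the major arcs.

\begin{lemma}\label{l:global}
Let $s$ be the product of a random subset of $\cP_*$, each prime being taken independently with probability $1/d$. For every $\alpha\in\R$ there is a rational $\rho$ with the following property. For each integer $u$ with $0<|u|\le U$, with probability $1-O(J^{-5})$
\begin{equation}\label{f:global}
\alpha us\in\mathfrak M\quad\Longrightarrow\quad\den(\rho us)\le R\ \text{ and }\ |(\alpha-\rho)us|\le\Delta .
\end{equation}
\end{lemma}

\begin{proof}
At most one rational with denominator at most $U^2$ lies within $U^{-5}$ of $\alpha$. Let $\rho$ be this rational if it exists, and let $\rho=0$ otherwise.

Fix $u$ and put $\theta=\alpha u$. For each $s$ with $\theta s\in\mathfrak M$ choose a rational $\sigma=\sigma(s)$ such that
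\[
\den(\sigma s)\le R,\qquad|\theta-\sigma|\,s\le\Delta .
\]
Let $T(s)$ be the set of primes dividing both $s$ and $\den(\sigma)$. Then $\den(\sigma)\le R\prod_{p\in T(s)}p$.

Suppose that $|T(s)|\le\sqrt J$ and $s\ge U^5$. Then
\[
\den(\sigma/u)\le UR(DV)^{\sqrt J}\le U^2,\qquad|\alpha-\sigma/u|\le U^{-5}.
\]
Hence $\sigma/u=\rho$, and \eqref{f:global} holds. By the prime number theorem and \eqref{f:exc} we have $\E\log s\ge10C_0V$. So Hoeffding's inequality gives $\Prob(s<U^5)\le\exp(-cV/\log V)\ll J^{-5}$.

It remains to bound the probability of the set $\mathcal B$ of those $s$ for which $\theta s\in\mathfrak M$ and $|T(s)|>\sqrt J$. For $s\in\mathcal B$ and a ten-element subset $T'\subseteq T(s)$, put
\[
s'=s\Big/\prod_{p\in T'}p .
\]
The rational $\sigma(s)s'$ lies within $\Delta$ of $\theta s'$, and its denominator is at most $R(DV)^{10}\le J^{32}$. Since $2\Delta<J^{-64}$, this rational is determined by $s'$ alone. Its denominator is divisible by every prime of $T'$, and has at most $32$ prime factors in $\cP_*$. Thus each $s'$ arises from at most $\binom{32}{10}$ pairs $(s,T')$. Also, $s'$ is at least as probable as $s$, because $d\ge2$. Double counting gives
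\[
\binom{\lfloor\sqrt J\rfloor}{10}\,\Prob(\mathcal B)\le\binom{32}{10},
\]
that is, $\Prob(\mathcal B)\ll J^{-5}$.
\end{proof}

\section{An almost positive definite measure}\label{sec:proof}

We now prove Theorem \ref{t:gamma}. Put
\[
H=4M^4W^2N^k,\qquad A=\Big\lceil\frac{8\log H}{\log J}\Big\rceil,\qquad\Lambda_g=\prod_{p\in\cP_g}p^A,\qquad\Lambda=\Lambda_1\Lambda_2 .
\]
Then $\log H\ll\log^2J$ and $A\ll\log J$. Also $p^A\ge H$ for all $p\in\cP_1\cup\cP_2$. In particular, any element of $\cN_g(H)$ divides $\Lambda_g$.

Let $\cP_0$ be the set of primes outside $\cP_1\cup\cP_2$ with $\kappa_p\le J$. Split the ordinary primes in $(V,2V]$ into $J$ groups of almost equal size, and let $\ell_1,\dots,\ell_J$ be the products over these groups. Then
\[
\log\ell_j\gg V/J\gg\log H .
\]
For $\mathbf j=(j^{(0)},j^{(1)},j^{(2)})\in\{0,\dots,J\}^3$ define
\[
L(\mathbf j)=\ell_1\cdots\ell_{j^{(0)}}\prod_{b=0}^2\ \prod_{p\in\cP_b}p^{\lfloor j^{(b)}/\kappa_p\rfloor},\qquad L_*=L(J,J,J).
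\]
By Chebyshev's estimates and \eqref{f:exc}, we have $\log L_*\ll V$. Also $\log\Lambda\ll A\sqrt J$. So we can fix $C_0=C_0(d)$ such that
\[
\Lambda L_*^2H^2\le U .
\]
This determines $\cP_*$. Put
\[
K_0=(\Lambda L_*)^d\prod_{p\in\cP_*}p .
\]
Clearly $\log K_0\ll V$, which is property $2)$. Let $d=2$. Then $v_p(K_0)\le2A+2J/\sqrt p$ for $p\le\sqrt J$, and $v_p(K_0)\le2J/\sqrt p$ for $\sqrt J<p\le J^2$. Further, $v_p(K_0)\le2$ for $J^2<p\le DJ^2$, and no larger prime divides $K_0$. This gives property $1)$.

\medskip
{\bf The measure.} Make the following choices independently and uniformly.
\begin{itemize}
\item Choose $\mathbf j_1,\dots,\mathbf j_d\in\{0,\dots,J\}^3$.
\item Assign each prime of $\cP_*$ to one of the $d$ coordinates. Let $s_i$ be the product of the primes assigned to $i$.
\item For each $g\in\{1,2\}$ and each $i$, choose $m_{g,i}\in\cN_g(M)$, two elements $w_{g,i},w'_{g,i}\in\cN_g(W)$, and $k$ elements of $\cN_g(N)$, whose product we call $n_{g,i}$. We refer to all these as the \emph{variables of family $g$}.
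\end{itemize}
Put
\[
z_i=\Lambda s_i\,\frac{L(\mathbf j_i)L_*}{L(\mathbf j_{i-1})},\qquad
r_{g,i}=\frac{w_{g,i}w'_{g,i}n_{g,i}}{m_{g,i}},\qquad
t_{g,i}=\frac{r_{g,i}}{r_{g,i-1}},
\]
\[
x_i=z_i\,t_{1,i}\,t_{2,i}.
\]
The numerator and the denominator of $t_{g,i}$ lie in $\cN_g(H)$. Hence the $x_i$ are positive integers, and $x_1\cdots x_d=K_0$. Let $\mu$ be the law of $x=(x_1,\dots,x_d)$.

Fix $\alpha\in\R^d$. We have to show that
\begin{equation}\label{f:goal}
\mathrm{Re}\,\E\,e(\alpha\cdot x)\ge-O(1/J).
\end{equation}
Let $\rho_i$ be the rational that Lemma \ref{l:global} associates with $\alpha_i$, and put $\tau_i=\alpha_i-\rho_i$.

\medskip
{\bf Step 1. Removing the critical scales.}
Say that the size is \emph{critical} if $H^{-3}<|\tau_i|z_i<H^3$ for some $i$. Increasing $j_i^{(0)}$ by one multiplies $z_i$ by at least some $\ell_j$, and $\log\ell_j\gg\log H$. So, when the other variables are fixed, the condition for a given $i$ holds for $O(1)$ values of $j_i^{(0)}$. Hence the size is critical with probability $O(1/J)$.

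Put
\[
v_{g,i}=\min_{p\in\cP_g}v_p(\rho_iz_i).
\]
Say that family $g$ is \emph{critical} if $-2A<v_{g,i}<A$ for some $i$. This event depends only on $j_1^{(g)},\dots,j_d^{(g)}$. As a function of $j_i^{(g)}$, the number $v_{g,i}$ is nondecreasing. If it is finite, then it grows by at least one in every $\lceil y_g^2\rceil$ steps, since $\kappa_p\le y_g^2$ on $\cP_g$. Hence family $g$ is critical with probability $O(Ay_g^2/J)$. By independence, both families are critical with probability $O(A^2J^{-5/4})=O(1/J)$.

Let $\Omega_g$ be the event that the size is not critical and $g$ is the first family which is not critical. It depends only on the $\mathbf j_i$ and $s_i$. Let $F_g$ be the average of $e(\alpha\cdot x)$ over the variables of family $g$, all other variables being fixed. Then
\begin{equation}\label{f:split}
\E\,e(\alpha\cdot x)=\E\,1_{\Omega_1}F_1+\E\,1_{\Omega_2}F_2+O(1/J).
\end{equation}

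Fix $g$, let $g'=3-g$, and put
\[
z_i'=z_it_{g',i},\qquad q_i=\den(\rho_iz_i').
\]
Thus $x_i=z_i't_{g,i}$, and $z_i'/s_i$ is an integer multiple of $\Lambda_g$. Call the coordinate $i$ \emph{minor} if one of the following holds:
\[
\text{(a)}\ |\tau_i|z_i\ge H^3;\qquad
\text{(b)}\ v_{g,i}\le-2A;\qquad
\text{(c)}\ v_{g,i}\ge A\text{ and }q_i>Q .
\]
These conditions do not involve the variables of family $g$.

\medskip
{\bf Step 2. Minor coordinates.}
We claim that for every $i$
\begin{equation}\label{f:minor}
\E\,1_{\{i\text{ is minor}\}}\,|F_g|\ll1/J .
\end{equation}
Write $m,w,w'$ for $m_{g,i},w_{g,i},w'_{g,i}$. Then
\[
x_i=z_i'c_0\,\frac{ww'}m,\qquad c_0=\frac{n_{g,i}}{r_{g,i-1}}.
\]
The only other coordinate depending on $m$ is $x_{i+1}$, and it is proportional to $m$. So, up to a factor of modulus one, the average of $e(\alpha\cdot x)$ over $m$ is
\[
G=\E_{m\in\cN_g(M)}\,e(\theta/m+\beta m),\qquad\theta=\alpha_iz_i'c_0ww',
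\]
with some real $\beta$.

Expand $G^2$, group the terms by the value of $m_1+m_2$, and apply the Cauchy--Schwarz inequality. This removes $\beta$ and gives
\begin{equation}\label{f:fourth}
|G|^4\le\frac{2M}{|\cN_g(M)|^4}\sum_{m_1+m_2=m_3+m_4}e(\theta h),
\end{equation}
where all $m_l\in\cN_g(M)$ and
\[
h=\frac1{m_1}+\frac1{m_2}-\frac1{m_3}-\frac1{m_4}.
\]
There are at most $M^3$ terms. If $h=0$, then $m_1m_2=m_3m_4$, so $\{m_1,m_2\}=\{m_3,m_4\}$. Hence at most $2M^2$ terms have $h=0$.

Let $h\ne0$. Then $h=h_0/(m_1m_2m_3m_4)$ with an integer $h_0$, $0<|h_0|\le4M^3$. The numerator of $c_0h$ is at most $H$ in modulus, and its denominator lies in $\cN_g(H)$. Therefore
\[
u=\frac{z_i'}{s_i}\,c_0h
\]
is a nonzero integer with $|u|\le\Lambda L_*^2H^2\le U$. It does not depend on $s_i$, $w$ or $w'$, and $\theta h=\alpha_ius_i\cdot ww'$.

If $i$ is minor, then the conclusion of \eqref{f:global} is false for $\alpha_i,u,s_i$:
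\begin{itemize}
\item in case (a), $|\tau_ius_i|\ge H^3/H^2>\Delta$;
\item in case (b), some $p\in\cP_g$ has $v_p(\rho_ius_i)\le-A$, so $\den(\rho_ius_i)\ge H>R$;
\item in case (c), $q_i$ has no prime factors in $\cP_g$, so $\den(\rho_ius_i)\ge q_i/|h_0|>R$.
\end{itemize}
By Lemma \ref{l:global}, the probability over $s_i$ that $i$ is minor and $\alpha_ius_i\in\mathfrak M$ is $O(J^{-5})$. Together with Lemma \ref{l:bilinear}, this gives
\[
\E_{s_i}\,1_{\{i\text{ is minor}\}}\,\big|\E_{w,w'}\,e(\theta h)\big|\ll J^{-5}
\]
for each $h\neq0$ and any values of the remaining variables.

Now average \eqref{f:fourth}. By Jensen's inequality and Lemma \ref{l:N},
\[
\E\,1_{\{i\text{ is minor}\}}|F_g|^4\le\E\,1_{\{i\text{ is minor}\}}|G|^4\ll(M^{-1}+J^{-5})\log^4J\ll J^{-4}.
\]
H\"older's inequality gives \eqref{f:minor}.

\medskip
{\bf Step 3. The major arcs.}
Let $\Omega_g'$ be the part of $\Omega_g$ on which no coordinate is minor. On $\Omega'_g$ we have, for all $i$,
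\[
|\tau_ix_i|\le1/H,\qquad v_{g,i}\ge A,\qquad q_i\le Q .
\]
Let $q\le Q^d$ be the least common multiple of the $q_i$. It has no prime factors in $\cP_g$. Write $\rho_iz_i'=a_i/q$. Then $\gcd(a_1,\dots,a_d,q)=1$ and $\Lambda_g\mid a_i$. So $a_it_{g,i}$ is an integer, and its class modulo $q$ is obtained by reading $t_{g,i}$ in $\Z_q^*$. Thus $F_g$ differs by $O(1/H)$ from the average of
\[
e_q\Big(\sum_ia_ir_{g,i}\bar r_{g,i-1}\Big)
\]
over the variables of family $g$.

If $q=1$, then $F_g=1+O(1/H)$. If $q>1$, fix all $m_{g,i},w_{g,i},w'_{g,i}$. This multiplies the $a_i$ by units, so Lemma \ref{l:complete} applies. Since $\omega_p$ is nonincreasing, we get on $\Omega_g'$
\begin{equation}\label{f:major}
|F_g|\ll\omega_p(v_p(q_i))+1/J\qquad\text{for every $i$ and every }p\mid q_i .
\end{equation}

\medskip
{\bf Step 4. Summation along the chain.}
If some $q_i$ has a prime factor with $\kappa_p>J$, then $|F_g|\ll1/J$ by \eqref{f:major}. In the remaining cases with $q>1$, some $q_i$ has a prime factor in $\cP_b$, where $b\in\{0,g'\}$.

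Fix $i$ and $b$, and fix all variables except $j=j_i^{(b)}$. Let $q(j)$ be the largest divisor of $q_i$ composed of primes from $\cP_b$. Then $q(j+1)$ divides $q(j)$. Suppose that $q(0)>1$. Let $j_*\le J$ be the last value with $q(j_*)>1$, and choose a prime $p\mid q(j_*)$. This one prime divides $q(j)$ for all $j\le j_*$.

The exponent $v_p(z_i')$ equals $\lfloor j/\kappa_p\rfloor$ plus a constant. So each $l\ge1$ occurs as $v_p(q(j))$ for at most $2\kappa_p$ values of $j$. By \eqref{f:major} and \eqref{f:omega},
\[
\E_j\,1_{\Omega'_g}1_{\{q(j)>1\}}|F_g|\ll\frac1J\sum_{l\ge1}\kappa_p\,\omega_p(l)+\frac1J\ll\frac1J .
\]
Average over the other variables and sum over the $2d$ pairs $(i,b)$. Together with \eqref{f:minor}, this shows that
\[
\E\,1_{\Omega_g}F_g=\Prob(\Omega'_g\text{ and }q=1)+O(1/J).
\]
The main term is nonnegative. Substituting into \eqref{f:split}, we obtain \eqref{f:goal} uniformly in $\alpha$. Theorem \ref{t:gamma} is proved. \hfill$\Box$

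\section{On the lower bounds}\label{sec:lower}

Write $S(1,c;q)=\sum_{u\in\Z_q^*}e_q(u+c\bar u)$ for the Kloosterman sum.

\begin{lemma}\label{l:phi}
For every $K\ge1$ there is a finitely supported random vector $\xi\in\R^2$ such that the function $\phi(x)=\E\,e(\xi\cdot x)$ is real on $\Z^2$ and $\phi(a,b)\le-c\lambda(K)$ whenever $ab=K$. Here $c>0$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $p$ attain the maximum in $\lambda(K)$, and write $K=p^vK'$ with $p\nmid K'$. Put $\epsilon=1$ if $p$ is odd and $\epsilon=2$ if $p=2$.

There is a unit $c'$ with $S(1,c'K';p^\epsilon)\le-c\sqrt p$. For $p=2$ this follows from $S(1,1;4)=-2$. For odd $p$ the real numbers $S(1,n;p)$, $n\in\F_p^*$, have sum $1$ and sum of squares $p^2-p-1$, and they are at most $2\sqrt p$ in modulus. So their negative parts add up to at least
\[
\frac12\Big(\frac{p^2-p-1}{2\sqrt p}-1\Big)\gg p^{3/2}.
\]

Choose $l\in\{0,\dots,v\}$ and a unit $u$ modulo $p^{v+\epsilon}$ uniformly at random, and put
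\[
\xi=\Big(\frac u{p^{l+\epsilon}},\ \frac{c'\bar u}{p^{v-l+\epsilon}}\Big).
\]
The symmetry $u\mapsto-u$ shows that $\phi$ is real.

Let $ab=K$. If $l=v_p(a)$, then the average of $e(\xi\cdot(a,b))$ over $u$ equals $S(1,c'K';p^\epsilon)/\varphi(p^\epsilon)$. If $l\ne v_p(a)$, then one of the two terms of $\xi\cdot(a,b)$ has denominator $p^n$ with $n\ge2$, and the other has a smaller denominator. Replacing $u$ by $u(1+p^{n-1}z)$ and averaging over $z$, we see that the average vanishes. Hence
\[
\phi(a,b)=\frac{S(1,c'K';p^\epsilon)}{(v+1)\varphi(p^\epsilon)}\le-c\lambda(K),
\]
after decreasing $c$ if necessary.
\end{proof}

Integrating $\phi$ against any measure on the hyperbola and recalling \eqref{f:gamma_up}, we obtain
\[
\gamma_2(K)\asymp\lambda(K)\qquad\text{for all }K\ge1 .
\]

\begin{proof}[End of the proof of Theorem \ref{t:local}]
Take $\xi$ from Lemma \ref{l:phi} and an independent uniform $\vartheta\in[0,1]$. Given these, include each $z\in\Z^2$ in a random set independently with probability $\frac12(1+\cos2\pi(\xi\cdot z+\vartheta))$. Each point belongs to this set with probability $1/2$. For $x\neq0$, the points $z$ and $z+x$ both belong to it with probability $\frac14+\frac18\phi(x)$.

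Divide a square of side $XY$ into $Y^2$ squares of side $X$. Fill these with independent copies of the random set, and repeat the pattern periodically. Choose first $X$ and then $Y$ large. By the law of large numbers, for some outcome $E$ the density is arbitrarily close to $1/2$, and the density of $E\cap(E+x)$ is arbitrarily close to $\frac14+\frac18\phi(x)$ for each of the finitely many $x$ on the hyperbola. This proves part $2)$.

The least prime not dividing $K$ is $O(\log2K)$, so $\lambda(K)\gg(\log2K)^{-1/2}$. On the other hand, $K=\prod_pp^{\lfloor J/\sqrt p\rfloor}$ has $\lambda(K)\le1/J$ and $\log K\ll J^2$. This gives the last assertion.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t:main}]
We start with the statement about a single set, which implies the lower bound in \eqref{f:Kd}. Let $n_0$ be the largest integer less than $1/\delta$, and let $L=\mathrm{lcm}(1,\dots,n_0)=\exp((1+o(1))/\delta)$. Take a prime $P$ so large that $1/n_0-dL/P>\delta$, and put
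\[
E=\{x\in\Z^d ~:~ (x_1+\dots+x_d)\bmod P\in\{0,1,\dots,\lceil\delta P\rceil-1\}\}.
\]
Then $d^*(E)\ge\delta$, and $\|(x_1+\dots+x_d)/P\|<\delta$ for all $x\in E-E$.

Let $1\le K<L$. Some $m\le n_0$ does not divide $K$. By Dirichlet's theorem there is a prime $p\equiv\lfloor P/m\rfloor\pmod P$. If $x_1\cdots x_d=Kp$, then one coordinate equals $pb$ with $b\mid K$, and the others divide $K$. Since $m\nmid b$,
\[
\Big\|\frac{x_1+\dots+x_d}P\Big\|\ge\Big\|\frac bm\Big\|-\frac{dK}P>\delta .
\]
Thus $Kp\notin\Pi(E)$, as required.

It remains to prove the lower bound in \eqref{f:K2}. Let $K=K_2(\delta)$ and $p\nmid K$. The set $p\Z\times\Z$ shows that $p>1/\delta$. Join two points of $\F_p^2$ if their difference lies on the hyperbola $xy=K$. This graph has degree $p-1$. The common neighbours of $0$ and an adjacent point $(a,b)$ lie on the line $bx+ay=ab$, so there are at most two of them. Hence each neighbourhood spans at most $p-1$ edges.

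By a theorem of Alon, Krivelevich and Sudakov \cite{AKS}, a graph of maximum degree $n$ whose neighbourhoods span at most $n^2/f$ edges, $2\le f\le n^2$, has chromatic number $O(n/\log f)$. So our graph has an independent set of density $\gg p^{-1}\log p$. Its periodic lift $E$ satisfies $K\notin\Pi(E)$, and therefore this density is less than $\delta$. It follows that $K$ is divisible by all primes up to $c\delta^{-1}\log(1/\delta)$.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

Our results have a finite form. Given a large $X$, choose $K\le\sqrt X$ with $\gamma_2(K)\ll(\log X)^{-1/2}$. By \eqref{f:ratio}, any subset of $\{1,\dots,X\}^2$ of density at least $C(\log X)^{-1/2}$ contains two points whose difference lies on $xy=K$. After a linear change of coordinates, we obtain $X^2$ points of the Minkowski plane whose unit distance graph has chromatic number $\gg\sqrt{\log X}$.

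Let us explain what stands behind the gap in \eqref{f:K2}. Suppose that $\log K_2(\delta)\ll\delta^{-\kappa}$ for some $\kappa<2$. Fix $\sigma\in(1/2,1/\kappa)$ and put $\delta=X^{-\sigma}$. All but $O(X^{\sigma\kappa})$ primes $p\in(X,2X]$ do not divide $K_2(\delta)$. For such $p$, every subset of $\F_p^2$ of density $\delta$ determines all values of $(a_1-b_1)(a_2-b_2)$.

Applying this to a square of side $\lceil\sqrt\delta\,p\rceil$, we see that every residue modulo $p$ is a product $xy$ with $|x|,|y|\ll p^{1-\sigma/2}$. Here $1-\sigma/2<3/4$. Kloosterman sums give the exponent $3/4$, both for this problem \cite{Shp} and for general product sets \cite{HIS}. To the best of our knowledge, no smaller exponent is known, even for almost all primes.

It is natural to expect that the finite fields are the only source of the remaining uncertainty.

\bigskip
{\bf Problem.} {\it Let $\theta\in(1/2,1]$. Suppose that every subset of $\F_p^2$ with no differences on the hyperbola $xy=1$ has density at most $p^{-\theta+o(1)}$. Does it follow that $\log K_2(\delta)\le\delta^{-1/\theta-o(1)}$?}

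\bigskip
For $\theta=1/2$ the hypothesis follows from Weil's bound, and the conclusion is contained in Theorem \ref{t:main}.

\end{document}
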